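\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,geometry}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Lagrange's theorem for Hopf automorphisms]{Lagrange's Theorem for Automorphisms\\ of Finite-Dimensional Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Hopf algebra of dimension $n$ over an algebraically closed field of characteristic zero, not necessarily semisimple or pointed, and let $\sigma$ be a Hopf automorphism of finite order $m$. We prove that the trace of $\sigma$ is either zero or a divisor of a power of $mn$, and that it divides $n$ whenever $m$ is prime to $n$. Both statements come from a power formula $\Tr(\sigma^r)=\Tr(\sigma)\nu_r(\sigma)$, in which $r$ is prime to $n$ and $\nu_r(\sigma)$ is a twisted Frobenius--Schur indicator. The formula is obtained by passing to the limit in congruences between traces of cyclic operators. As applications, we show that each nonzero trace of a power of the squared antipode divides a power of $n$, that the character of a coprime automorphism group on $H$ divides $n$ in the character ring, and that the Hilbert series of any $\Z$-grading of $H$ is a monomial times a product of cyclotomic polynomials.
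\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hopf algebra of finite dimension $n$ with antipode $S$. Radford's formula \cite{Rad76} states that
\begin{equation}\label{eq:Radford}
S^4(h)=g\,(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})\,g^{-1},
\end{equation}
where $g\in H$ and $\alpha\in H^*$ are the distinguished group-like elements. Together with the Nichols--Zoeller theorem \cite{NZ89}, it gives $S^{4n}=\id$. Wu and Zhu \cite{WZ26} have recently proved \eqref{eq:Radford} for a large class of AS-Gorenstein Hopf algebras, and have deduced bounds for the order of $S^2$ in terms of the dimensions of finite-dimensional quotients and subalgebras.

Applications of \eqref{eq:Radford} to structure theory usually require traces as well as orders. In characteristic zero, Larson and Radford \cite{LR87,LR88} showed that $H$ is semisimple if and only if $\Tr(S^2)\neq0$. Traces of powers of the antipode enter the classification in dimension $p$ \cite{Zhu94} and $p^2$ \cite{Ng02}, and the work of Etingof--Gelaki \cite{EG04} and Ng \cite{Ng08} in dimension $pq$. The last case has just been completed by Zhen, Liu and Yu \cite{ZLY26}; see \cite{Cyc26,TCp26,TCpq26} for related results in positive characteristic and for tensor categories.

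If $H$ is the group algebra of a finite group, then the trace of a Hopf automorphism is the order of its fixed subgroup, so it divides $n$ by Lagrange's theorem. The idempotent argument of Larson and Radford can be adapted to give the same divisibility for semisimple $H$. In general, the fixed points do not form a Hopf subalgebra, and the trace can be zero or irrational. This leads to the following question.

\begin{ques}\label{q:main}
What remains of Lagrange's theorem for the trace of an automorphism of an arbitrary finite-dimensional Hopf algebra?
\end{ques}

Our answer needs no hypothesis on $H$. An automorphism $\sigma$ of finite order is uniquely a product $\sigma_0\sigma_1$ of two of its powers, where every prime factor of $\ord(\sigma_0)$ divides $n$ and $\ord(\sigma_1)$ is prime to $n$. We call $\sigma_0$ the \emph{$n$-part} of $\sigma$. For each $r$ prime to $n$ we define an algebraic integer $\nu_r(\sigma)$ as the trace of an operator of finite order on $H^{\otimes(r-1)}$ (Definition~\ref{def:nu}).

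\begin{thm}[Theorems \ref{thm:unit} and \ref{thm:power}, Corollary \ref{cor:Lagrange}]\label{thm:intro}
Let $H$ be a Hopf algebra of dimension $n$ over an algebraically closed field of characteristic zero, and let $\sigma$ be a Hopf automorphism of finite order $m$.
\begin{enumerate}
\item If $\Tr(\sigma)\neq0$, then $\Tr(\sigma)$ divides a power of $mn$, and its Galois conjugates differ from it by units.
\item If the $n$-part of $\sigma$ has nonzero trace, then $\Tr(\sigma)\neq0$ and
\begin{equation}\label{eq:power}
\Tr(\sigma^r)=\Tr(\sigma)\,\nu_r(\sigma)\qquad\text{for all $r\geqslant1$ prime to $n$.}
\end{equation}
\item If $m$ is prime to $n$, then $\Tr(\sigma)$ divides $n$.
\end{enumerate}
\end{thm}

Neither the factor $m$ in (1) nor the coprimality in (3) can be dropped (Example~\ref{ex:Taft}). Part (1) applies to all powers of $S^2$, and there only the primes dividing $n$ occur (Corollary~\ref{cor:antipode}). Part (2) shows that the Hilbert series $h(t)$ of any $\Z$-grading of $H$ divides $h(t^r)$ for all $r$ prime to $n$, so that its zeros are roots of unity (Corollary~\ref{cor:Hilbert}). The case $m=2$ of (3), combined with \cite{Ng02}, already implies the theorem of \cite{ZLY26} (Remark~\ref{rem:pq}).

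The closest earlier argument is the proof of Cauchy's theorem for semisimple Hopf algebras by Kashina, Sommerh\"auser and Zhu \cite{KSZ06}. We take from it the cyclic operators and the comparison of an operator with its $p$-th power modulo $p$. Indicators of non-semisimple Hopf algebras were introduced by Kashina, Montgomery and Ng \cite{KMN12}, and their integrality and quasi-polynomial behavior were studied by Shimizu \cite{Shi15}, using the quasi-exponent of Etingof and Gelaki \cite{EG02}. Twisted indicators, and their description by smash products, appear in \cite{SV12,MVW16}. The second assertion of (1) is analogous to Ostrik's theorem on formal codegrees of fusion categories \cite{Ost09}.

Without semisimplicity the indicators can grow polynomially in $r$, and the argument of \cite{KSZ06} breaks down. We use congruences modulo large primes to show that this growth is absent when $\Tr(\sigma^r)\neq0$. To reach the exponents $r$ which share a prime $q$ with $m$, we average over cyclic groups of order $q^a$ and take a $q$-adic limit.

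Our results concern finite-dimensional Hopf algebras only; they do not bear on the Brown--Goodearl conjecture discussed in \cite{WZ26}. They also leave one part of Question~\ref{q:main} open (Question~\ref{q:open}).

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} constructs the cyclic operators and the numbers $\nu_r(\sigma)$. Section~\ref{sec:power} proves the power formula. Section~\ref{sec:app} contains the applications and an example.

\medskip
\noindent\textbf{Conventions and notation.}
The field $\Bbbk$ is algebraically closed of characteristic zero, and $H$ is a Hopf algebra over $\Bbbk$ of dimension $n<\infty$, with unit $\eta$, counit $\varepsilon$ and $H^+=\ker\varepsilon$. Subscripts on elements are Sweedler indices, and superscripts label tensor factors. We write $\Aut(H)$ for the group of Hopf automorphisms; $\rho=S^2$ is a central element of it. For $\sigma\in\Aut(H)$, the symbol $\Tr(\sigma)$ means the trace on $H$. Divisibility refers to the ring $\mathcal O$ of all algebraic integers. For a prime $p$, an element of $\mathcal O$ is a \emph{$p$-unit} if it lies in no maximal ideal containing $p$. If $y$ is a linear operator of finite order, then $\Tr(y)\in\mathcal O$ and
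\begin{equation}\label{eq:Frob}
\Tr(y)^p\equiv\Tr(y^p)\pmod{p\mathcal O}.
\end{equation}
Moreover, $\Tr(y^e)$ is a Galois conjugate of $\Tr(y)$ when $e$ is prime to $\ord(y)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cyclic operators}

For a left $H$-module $V$, put $V_H=V/H^+V$. The antipode axioms show that $(V\otimes U)_H$ is the quotient of $V\otimes U$ by the relations
\begin{equation}\label{eq:rel}
[hv\otimes u]=[v\otimes S(h)u].
\end{equation}
For $r\geqslant1$ let $X_r=(H^{\otimes r})_H$, where $H$ acts diagonally. The group $\Aut(H)$ acts on $X_r$ through its action on all tensor factors, and
\begin{equation}\label{eq:X}
H^{\otimes(r-1)}\longrightarrow X_r,\qquad y\mapsto[1\otimes y],
\end{equation}
is an $\Aut(H)$-equivariant isomorphism. Define $c_r\in\End(X_r)$ by
\[
c_r[x\otimes y]=[y\otimes S^2(x)]\qquad(x\in H,\ y\in H^{\otimes(r-1)}).
\]
This respects \eqref{eq:rel}, because $[y\otimes S^2(h)S^2(x)]=[S(h)y\otimes S^2(x)]$. The operator $c_r$ commutes with $\Aut(H)$, and
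\begin{equation}\label{eq:c^r}
c_r^{\,r}=\rho\quad\text{on }X_r.
\end{equation}

For $\gamma\in\Aut(H)$, put $P_0^\gamma=\eta\varepsilon$ and $P_j^\gamma(h)=h_1\gamma(h_2)\cdots\gamma^{j-1}(h_j)$. The next lemma is a twisted form of a computation in \cite{KSZ06}.

\begin{lem}\label{lem:trace}
$\Tr(c_r\gamma)=\Tr(P^\gamma_{r-1}\circ S\circ\gamma)$ for all $r\geqslant1$.
\end{lem}
\begin{proof}
For $r=1$ both sides equal $1$. For $r\geqslant2$, \eqref{eq:rel} and \eqref{eq:X} identify $c_r\gamma$ with
\[
y^1\otimes\cdots\otimes y^{r-1}\mapsto w_1\gamma(y^2)\otimes\cdots\otimes w_{r-2}\gamma(y^{r-1})\otimes w_{r-1},\qquad w=S\gamma(y^1).
\]
If $r\geqslant 3$, the partial trace over the last factor substitutes $w_{r-1}$ for $y^{r-1}$. After $r-2$ such steps we are left with $y^1\mapsto w_1\gamma(w_2\gamma(w_3\cdots))=P^\gamma_{r-1}(w)$.
\end{proof}

\subsection{Roots of operators over number fields}

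Let $\sigma\in\Aut(H)$ have finite order. The structure constants of $H$ and the matrix entries of $\sigma$ generate a finitely generated $\overline\Q$-subalgebra of $\Bbbk$, which has a $\overline\Q$-algebra homomorphism to $\overline\Q$. Specializing along it gives a Hopf algebra over $\overline\Q$ with an automorphism. The operators $\rho^i\sigma^j$ and $c_r^{\,k}\rho^i\sigma^j$ have finite order, so their traces are algebraic and survive specialization unchanged. Hence so do their orders. It therefore suffices to prove Proposition~\ref{prop:order} and Theorems~\ref{thm:unit} and~\ref{thm:power} over $\overline\Q$. \emph{Until the end of Section~\ref{sec:power} we assume that $\Bbbk=\overline\Q$.} Then $H$ is defined over a number field.

\begin{lem}\label{lem:roots}
Let $F$ be a number field, let $\ell$ be a prime, and suppose that $\omega\in F^\times$ is not a root of unity of order prime to $\ell$. There is an integer $b\geqslant0$ such that, for every square matrix $w$ over $F$ and every $a\geqslant b$, the algebraic multiplicity of $\omega$ as an eigenvalue of $w^{\ell^a}$ is divisible by $\ell^{a-b}$.
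\end{lem}
\begin{proof}
Factor the characteristic polynomial of $w$ over $F$. The multiplicity in question is then a sum of degrees $D=[F(y):F]$ with $y^{\ell^a}=\omega$. If $\omega$ is a root of unity, then $\ell^{a+1}$ divides the order of $y$, so $\ell^a$ divides $[F(y):\Q]=D\,[F:\Q]$. Otherwise, since $F^\times$ is free abelian modulo torsion, there is a homomorphism $v\colon F^\times\to\Z$ with $v(\omega)\neq0$. From $\omega^D=N_{F(y)/F}(y)^{\ell^a}$ we see that $\ell^a$ divides $D\,v(\omega)$.
\end{proof}

\begin{prop}\label{prop:order}
Every prime factor of $\ord(\rho)$ divides $n$.
\end{prop}
\begin{proof}
Since $S^{4n}=\id$, it suffices to show that $\tau=\rho^n$ is the identity when $n$ is odd. We have $\tau^2=\id$, so $t=\Tr(\tau)$ is an odd integer. Let $r=2^a$. By \eqref{eq:X} and \eqref{eq:c^r}, $(c_r^{\,n})^r=\tau^{\otimes(r-1)}$, and this operator has the eigenvalue $-1$ with multiplicity $(n^{r-1}-t^{r-1})/2$. All the $c_r$ are defined over one number field. By Lemma~\ref{lem:roots}, $n^{r-1}\equiv t^{r-1}\pmod{2^{a-b}}$ with $b$ independent of $a$. As $n^r\equiv t^r\equiv1\pmod{2^a}$, we get $t\equiv n\pmod{2^{a-b}}$ for all large $a$. Thus $t=n$ and $\tau=\id$.
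\end{proof}

That the eigenvalues in the next lemma are roots of unity follows from \cite{EG02}. We also need to control their orders.

\begin{lem}\label{lem:W}
Let $L$ be a Hopf algebra of dimension $N<\infty$ over $\overline\Q$. There is a power $M$ of $N$ such that $\id_L^{*M}-\eta\varepsilon$ is nilpotent in the convolution algebra $\End(L)$.
\end{lem}
\begin{proof}
For a right $L$-comodule $V$, the convolution algebra acts on $V\otimes L$ by $f\cdot(v\otimes u)=v_0\otimes f(v_1)u$. This action is faithful for $V=L$. Let $W_V$ be the invertible operator by which $\id_L$ acts. Define $w\in\End(L^{\otimes r}\otimes L)$ by
\[
w(v^1\otimes\cdots\otimes v^r\otimes u)=v^r_1\otimes v^1\otimes\cdots\otimes v^{r-1}\otimes v^r_2u.
\]
Then $w^r=W_{L^{\otimes r}}$. As a comodule, $L^{\otimes r}$ is a direct sum of $N^{r-1}$ copies of $L$. So an eigenvalue $\omega$ of $W_L$ of multiplicity $\mu>0$ has multiplicity $\mu N^{r-1}$ for $w^r$.

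Let $\ell\nmid N$ be a prime and take $r=\ell^a$. The $\ell$-adic valuation of $\mu N^{r-1}$ does not depend on $a$. By Lemma~\ref{lem:roots}, applied to a field of definition of $L$ containing $\omega$, the number $\omega$ is a root of unity of order prime to $\ell$. This holds for every $\ell\nmid N$, and the lemma follows.
\end{proof}

\subsection{Normalized indicators}

Let $r$ be prime to $n$. By Proposition~\ref{prop:order}, $\rho$ has a unique $r$-th root $\rho^{1/r}$ in the cyclic group $\langle\rho\rangle$.

\begin{defn}\label{def:nu}
For $r$ prime to $n$ and $\sigma\in\Aut(H)$, set
\[
z_r=c_r\rho^{-1/r}\in\End(X_r),\qquad\nu_r(\sigma)=\Tr(z_r\sigma).
\]
\end{defn}

The operator $z_r$ commutes with $\Aut(H)$ and satisfies $z_r^{\,r}=\id$. Hence $\nu_r(\sigma)\in\mathcal O$ if $\sigma$ has finite order. Note that $\nu_1(\sigma)=1$.

\begin{lem}\label{lem:block}
Let $d$ and $s$ be positive integers prime to $n$, and let $u$ be prime to $s$. For every $\sigma\in\Aut(H)$,
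\[
\Tr(z_{ds}^{\,du}\sigma)=\Tr(z_s^{\,u}\sigma)\,\Tr(\sigma^s)^{d-1}.
\]
\end{lem}
\begin{proof}
Let $T=H^{\otimes(d-1)}$ with trivial $H$-action. The map $H\otimes T\to H^{\otimes d}$, $h\otimes y\mapsto h\cdot(1\otimes y)$, is an $\Aut(H)$-equivariant isomorphism of $H$-modules. Applying it to $s$ consecutive blocks gives $X_{ds}\cong X_s\otimes T^{\otimes s}$. Here $c_{ds}^{\,d}$ becomes $c_s\otimes\pi$, where
\[
\pi(y^1\otimes\cdots\otimes y^s)=y^2\otimes\cdots\otimes y^s\otimes\rho(y^1).
\]
Hence $z_{ds}^{\,du}\sigma$ becomes $z_s^{\,u}\sigma\otimes(\pi\rho^{-1/s})^u\sigma$. The second operator permutes the $s$ copies of $T$ in a single cycle, and the composite of the maps along that cycle is $\rho^u\rho^{-u}\sigma^s=\sigma^s$. Its trace is therefore the trace of $\sigma^s$ on $T$.
\end{proof}

Fix $\sigma$ of finite order $m$. Call a positive integer $M$ \emph{admissible} if it is divisible by $mn$ and if, on every residue class modulo $M$ that is prime to $n$, the function $r\mapsto\nu_r(\sigma)$ is given by a polynomial in $r$ over $\overline\Q$. A multiple of an admissible integer is admissible.

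\begin{lem}\label{lem:admissible}
Some power of $mn$ is admissible.
\end{lem}
\begin{proof}
Let $\gamma\in\langle\rho\rangle\sigma$. By Proposition~\ref{prop:order}, the dimension of the smash product Hopf algebra $L=H\rtimes\langle\gamma\rangle$ divides a power of $mn$. Write $x\in L$ for the group-like element corresponding to $\gamma$, so that $xhx^{-1}=\gamma(h)$. Then
\[
\id_L^{*j}(hx)=h_1xh_2x\cdots h_jx=P_j^\gamma(h)x^j.
\]
By Lemma~\ref{lem:W} and the binomial theorem, $\id_L^{*j}$, and hence $P_j^\gamma$, is polynomial in $j$ on each residue class modulo a suitable power $M$ of $mn$. Choose $M$ to work for all the finitely many $\gamma$, and to be divisible by $mn$ and $\ord(\rho)$. Then $\gamma=\rho^{-1/r}\sigma$ depends only on $r$ modulo $M$, and Lemma~\ref{lem:trace} finishes the proof.
\end{proof}

\section{The power formula}\label{sec:power}

In this section $\sigma\in\Aut(H)$ has finite order $m$. We first treat exponents prime to $mn$, and then all exponents prime to $n$.

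\subsection{Exponents prime to the order}

If $r$ is prime to $n$, $u$ is prime to $r$, and $\Tr(\sigma^r)\neq0$, put
\[
x(r,u)=\frac{\Tr(z_r^{\,u}\sigma)}{\Tr(\sigma^r)}.
\]
In particular $x(1,1)=1/\Tr(\sigma)$, and \eqref{eq:power} asserts that $x(r,1)=x(1,1)$.

\begin{prop}\label{prop:periodic}
Let $M$ be admissible, let $r$ be prime to $n$, and suppose that $\Tr(\sigma^r)\neq0$.
\begin{enumerate}
\item $x(r',1)=x(r,1)$ whenever $r'\equiv r\pmod M$.
\item If $e\geqslant1$ is prime to $rM$ and $eu\equiv1\pmod r$, then $x(r,u)=x(re,1)$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $e$ and $u$ as in (2). Let $Q$ be the polynomial which gives $\nu_j(\sigma)$ for $j\equiv re\pmod M$. By Dirichlet's theorem there are infinitely many primes $p\equiv e\pmod{rM}$. For such a prime, let $\mathfrak p$ be a maximal ideal of $\mathcal O$ containing $p$. We have $z_r\sigma^p=(z_r^{\,u}\sigma)^p$, so \eqref{eq:Frob} and Lemma~\ref{lem:block} give, modulo $\mathfrak p$,
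\[
Q(rp)^p\equiv\Tr(z_{rp}^{\,p}\sigma^p)=\Tr(z_r\sigma^p)\Tr(\sigma^{rp})^{p-1}
\equiv\bigl(\Tr(z_r^{\,u}\sigma)\Tr(\sigma^r)^{p-1}\bigr)^p.
\]
Take $p$-th roots in the field $\mathcal O/\mathfrak p$, multiply by $\Tr(\sigma^r)$, and use \eqref{eq:Frob} again. Since $\sigma^{rp}=\sigma^{re}$, this yields
\[
Q(rp)\Tr(\sigma^r)\equiv\Tr(z_r^{\,u}\sigma)\Tr(\sigma^{re})\pmod{\mathfrak p}.
\]
For all large $p$ the coefficients of $Q$ are integral at $\mathfrak p$, so that $Q(rp)\equiv Q(0)$. A nonzero algebraic number vanishes modulo ideals above only finitely many primes. Therefore
\begin{equation}\label{eq:Q0}
Q(0)\Tr(\sigma^r)=\Tr(z_r^{\,u}\sigma)\Tr(\sigma^{re}).
\end{equation}

For $e=u=1$, this says that $\nu_r(\sigma)$ is the constant term of the polynomial attached to the class of $r$. The same holds for every $r'$ in that class, because $\sigma^{r'}=\sigma^r$. This proves (1). For general $e$, the number $\Tr(\sigma^{re})$ is a Galois conjugate of $\Tr(\sigma^r)$ and so is nonzero. Hence $Q(0)=\nu_{re}(\sigma)$ by the case just treated, and \eqref{eq:Q0} becomes (2).
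\end{proof}

\begin{thm}\label{thm:unit}
Suppose that $\Tr(\sigma)\neq0$. Then \eqref{eq:power} holds for all $r$ prime to $mn$. The number $\Tr(\sigma)$ divides a power of $mn$, and its Galois conjugates differ from it by units.
\end{thm}
\begin{proof}
Let $M$ be an admissible power of $mn$. Proposition~\ref{prop:periodic}(2) gives $x(1,1)=x(e,1)$ for all $e$ prime to $mn$, which is the first assertion. Each Galois conjugate of $\Tr(\sigma)$ equals $\Tr(\sigma^e)$ for such an $e$, and is therefore divisible by $\Tr(\sigma)$. The quotient has norm one, so it is a unit.

Let $\ell\nmid mn$ be a prime, and choose $r=\ell^a>1$ with $r\equiv1\pmod m$. Then $\sigma^r=\sigma$, so $\nu_r(\sigma)=1$ by the first assertion. By \eqref{eq:Frob} and \eqref{eq:X},
\[
1=\nu_r(\sigma)^r\equiv\Tr\bigl((z_r\sigma)^r\bigr)=\Tr(\sigma)^{r-1}\pmod{\ell\mathcal O}.
\]
Thus $\Tr(\sigma)$ is an $\ell$-unit for every $\ell\nmid mn$, and hence divides a power of $mn$.
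\end{proof}

\subsection{Exponents prime to the dimension}

Let $\sigma_0$ be the $n$-part of $\sigma$.

\begin{lem}\label{lem:nonzero}
If $\Tr(\sigma_0)\neq0$, then $\Tr(\sigma^r)$ divides a power of $n$ for every $r$ prime to $n$.
\end{lem}
\begin{proof}
The $n$-part of $\sigma^r$ is $\sigma_0^r$, whose trace is conjugate to $\Tr(\sigma_0)$. So we may take $r=1$, and we argue by induction on $m$. If $\sigma=\sigma_0$, apply Theorem~\ref{thm:unit}. Otherwise let $q$ be any prime dividing $m$ but not $n$. By induction $\Tr(\sigma^q)$ is a $q$-unit, and by \eqref{eq:Frob} so is $\Tr(\sigma)$. In particular $\Tr(\sigma)\neq0$, and Theorem~\ref{thm:unit} deals with the primes not dividing $mn$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:power}
Suppose that $\Tr(\sigma_0)\neq0$. Then $\Tr(\sigma)\neq0$, and
\[
\Tr(\sigma^r)=\Tr(\sigma)\,\Tr(z_r^{\,u}\sigma)
\]
for all $r$ prime to $n$ and all $u$ prime to $r$. In particular, \eqref{eq:power} holds.
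\end{thm}
\begin{proof}
By Lemma~\ref{lem:nonzero}, all the numbers $x(r,u)$ are defined. We show that $x(r,u)=x(1,1)$ by induction on $r$. Let $r=sq^i>1$, where $q$ is a prime, $i\geqslant1$ and $q\nmid s$. Choose an admissible $M=M'q^c$ with $q\nmid M'$, $s\mid M'$ and $c>i$. Fix an integer $v$ prime to $M'$, and for $j\geqslant0$ put
\[
U_j=\{u\in(\Z/sq^j\Z)^\times\mid u\equiv vq^j\ (\mathrm{mod}\ s)\}.
\]
Then $|U_0|=1$, and $|U_j|=q^j-q^{j-1}$ for $j\geqslant1$. As $v$ varies, the sets $U_i$ cover $(\Z/r\Z)^\times$. It thus suffices to prove that the numbers $x(sq^j,u)$ with $j<c$ and $u\in U_j$ are all equal, since the one with $j=0$ equals $x(1,1)$ by induction.

\smallskip
\emph{Step 1: large $j$.}
Let $j\geqslant c$ and $u\in U_j$. Choose $e\geqslant1$ with
\[
evq^j\equiv1\pmod{M'},\qquad eu\equiv1\pmod{q^j}.
\]
Then $e$ is prime to $M$, and $eu\equiv1\pmod{sq^j}$. By Proposition~\ref{prop:periodic}(2), $x(sq^j,u)=x(sq^je,1)$. The integer $sq^je$ is congruent to $sv^{-1}$ modulo $M'$ and to $0$ modulo $q^c$, whatever $j$ and $u$ are. By Proposition~\ref{prop:periodic}(1), the numbers $x(sq^j,u)$ with $j\geqslant c$ and $u\in U_j$ have a common value $\xi$.

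Let $F$ be the field of $M$-th roots of unity. It contains $x(sq^j,u)$ for $j\leqslant c$, and hence contains $\xi$. It also contains $t_j=\Tr(\sigma^{sq^j})$ for all $j$. For $k\geqslant1$ put
\[
A_j^{(k)}=\sum_{u\in U_j}x(sq^j,u)^k\in F.
\]
We have shown that
\begin{equation}\label{eq:tail}
A_j^{(k)}=(q^j-q^{j-1})\xi^k\qquad(j\geqslant c).
\end{equation}

\smallskip
\emph{Step 2: averaging.}
Let $a$ be a positive multiple of the order of $q$ modulo $M'$, and put $R=sq^a$. Consider the operators $z_R^{\,l}\sigma$, where $l$ runs over the classes modulo $R$ with $l\equiv v\pmod s$. Let them act diagonally on $X_R^{\otimes k}$. Their sum is $q^a$ times the product of $z_R^{\,v}\sigma$ with the projection onto the fixed space of $z_R^{\,s}$. Hence
\[
\sum_l\Tr(z_R^{\,l}\sigma)^k\in q^a\mathcal O.
\]
Since $q^a\equiv1\pmod s$, each $l$ is uniquely of the form $q^{a-j}u$ with $0\leqslant j\leqslant a$ and $u\in U_j$. For this $l$, Lemma~\ref{lem:block} gives $\Tr(z_R^{\,l}\sigma)=x(sq^j,u)\,t_j^{\,q^{a-j}}$. Therefore
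\begin{equation}\label{eq:average}
\sum_{j=0}^aA_j^{(k)}\,t_j^{\,kq^{a-j}}\in q^a\mathcal O.
\end{equation}

\smallskip
\emph{Step 3: the limit.}
Complete $F$ at a prime above $q$. By Lemma~\ref{lem:nonzero}, every $t_j$ is a unit there. Let $\omega$ be the root of unity of order prime to $q$ in the completion that has the same residue as $t_0$. The residue degree is the order of $q$ modulo $M'$, so $\omega^{q^a}=\omega$ for the integers $a$ of Step 2. By \eqref{eq:Frob}, $t_j=\omega^{q^j}y_j$, where $y_j$ has residue $1$. Hence, for fixed $j$,
\[
t_j^{\,q^{a-j}}=\omega\,y_j^{\,q^{a-j}}\longrightarrow\omega\qquad(a\to\infty).
\]
By \eqref{eq:tail}, the $j$-th term of \eqref{eq:average} tends to zero as $j\to\infty$, uniformly in $a$. We may therefore pass to the limit termwise, and we obtain $\omega^k\sum_{j\geqslant0}A_j^{(k)}=0$. The series $\sum_{j\geqslant c}(q^j-q^{j-1})$ converges $q$-adically to $-q^{c-1}$. Thus
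\[
\sum_{j=0}^{c-1}\ \sum_{u\in U_j}x(sq^j,u)^k=q^{c-1}\xi^k\qquad\text{for all }k\geqslant1.
\]
The left side has exactly $q^{c-1}$ terms. By Newton's identities, all the numbers $x(sq^j,u)$ occurring in it are equal to $\xi$, as required.
\end{proof}

\section{Applications of the power formula}\label{sec:app}

From now on $\Bbbk$ is again any algebraically closed field of characteristic zero.

\subsection{Coprime automorphisms}

\begin{cor}\label{cor:Lagrange}
If $\sigma\in\Aut(H)$ has finite order $m$ prime to $n$, then
\[
n=\Tr(\sigma)\,\nu_m(\sigma).
\]
In particular, $\Tr(\sigma)$ is nonzero and divides $n$.
\end{cor}
\begin{proof}
The $n$-part of $\sigma$ is the identity. Apply Theorem~\ref{thm:power} with $r=m$.
\end{proof}

For instance, if $n$ is odd and $\sigma$ is an involution, then the difference of the dimensions of its two eigenspaces divides $n$. The divisibility also holds for a whole group of automorphisms at once.

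\begin{cor}\label{cor:group}
Let $\Gamma$ be a finite group of order prime to $n$ acting on $H$ by Hopf automorphisms, and let $\chi$ be the character of $\Gamma$ on $H$. Then $n/\chi$ is a virtual character of $\Gamma$.
\end{cor}
\begin{proof}
Let $R(\Gamma)$ be the ring of virtual characters. The character $\chi$ is a root of the monic polynomial $\prod_{\sigma\in\Gamma}(X-\chi(\sigma))\in\Z[X]$, whose constant term divides $n^{|\Gamma|}$ by Corollary~\ref{cor:Lagrange}. Hence $n/\chi\in R(\Gamma)\otimes\Z[1/n]$. By the same corollary, $n/\chi$ takes values in $\mathcal O$, so its inner products with the irreducible characters lie in $|\Gamma|^{-1}\mathcal O$. Since $|\Gamma|$ is prime to $n$, these inner products are integers.
\end{proof}

\subsection{Traces of powers of the antipode}

\begin{cor}\label{cor:antipode}
For every integer $k$, the number $\Tr(S^{2k})$ is either zero or a divisor of a power of $\dim H$. The same holds for every automorphism
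\[
h\mapsto x\,(\beta\rightharpoonup S^{2k}(h)\leftharpoonup\beta^{-1})\,x^{-1},
\]
where $x\in H$ and $\beta\in H^*$ are group-like.
\end{cor}
\begin{proof}
This automorphism is a product of three commuting automorphisms, whose orders divide powers of $n$ by \cite{NZ89} and Proposition~\ref{prop:order}. Now apply Theorem~\ref{thm:unit}.
\end{proof}

\begin{rem}\label{rem:pq}
Let $H$ be non-semisimple of dimension $pq$, where $p\leqslant q$ are odd primes. Ng \cite{Ng02} proved that $S^{4p}=\id$ and that $p^2$ divides $\Tr(S^{2p})$. By Corollary~\ref{cor:Lagrange}, this trace divides $pq$, so $p=q$. This recovers the theorem of Zhen, Liu and Yu \cite{ZLY26}.
\end{rem}

\subsection{Hilbert series}

For Nichols algebras of diagonal type, the Hilbert series factors because of Kharchenko's PBW theorem \cite{Kha99}. Factorizations of graded traces on other Nichols algebras were studied in \cite{LL17}. The following result requires no basis theorem and no connectedness.

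\begin{cor}\label{cor:Hilbert}
Let $H=\bigoplus_{i\in\Z}H(i)$ be a grading of $H$ as a Hopf algebra, and let $h(t)=\sum_i\dim H(i)\,t^i$.
\begin{enumerate}
\item $h(t)$ divides $h(t^r)$ in $\Q[t^{\pm1}]$ for every $r\geqslant 1$ prime to $n$.
\item $h(t)=b\,t^a\prod_d\Phi_d(t)^{e_d}$, where $a,b\in\Z$ and $\Phi_d$ is the $d$-th cyclotomic polynomial. Moreover, $e_{qd}\leqslant e_d$ for every prime $q\nmid n$.
\end{enumerate}
The same conclusions hold for every finite-dimensional $\Z$-graded Hopf algebra $B$ in the category of Yetter--Drinfeld modules over a finite-dimensional Hopf algebra $K$, with $n=\dim B\cdot\dim K$.
\end{cor}
\begin{proof}
For $w\in\Bbbk^\times$, let $\sigma_w\in\Aut(H)$ act on $H(i)$ by $w^i$. Then $\Tr(\sigma_w)=h(w)$, and $\nu_r(\sigma_w)$ is a Laurent polynomial in $w$. By Theorem~\ref{thm:power},
\[
h(w^r)=h(w)\,\nu_r(\sigma_w)
\]
for the infinitely many roots of unity $w$ of order prime to $n$. So this is an identity of Laurent polynomials, which proves (1).

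By (1), the finite set of zeros of $h$ in $\Bbbk^\times$ is stable under $w\mapsto w^{n+1}$. Hence it consists of roots of unity, and $h$ has the stated form. Comparing the orders of vanishing of $h(t)$ and $h(t^q)$ at a primitive $qd$-th root of unity gives $e_{qd}\leqslant e_d$. For the last assertion, apply (1) and (2) to the bosonization $B\#K$, with $K$ in degree zero.
\end{proof}

\begin{ex}\label{ex:Taft}
Let $H$ be Sweedler's Hopf algebra, generated by $g$ and $x$ with $g^2=1$, $x^2=0$, $gx=-xg$, $\Delta(g)=g\otimes g$ and $\Delta(x)=x\otimes1+g\otimes x$. Here $n=4$. Let $\sigma_w(g)=g$ and $\sigma_w(x)=wx$, so that $S^2=\sigma_{-1}$ and $\Tr(\sigma_w)=2(1+w)$. Lemma~\ref{lem:trace} gives $\nu_3(\sigma_w)=1-w+w^2$, in agreement with \eqref{eq:power}.

Let $\zeta$ be a root of unity of odd prime order $q$. Then $\Tr(\sigma_\zeta)=2(1+\zeta)$ is twice a unit, so it divides $4$ although it is irrational. On the other hand, $\sigma_{-\zeta}$ has order $2q$, and its trace $2(1-\zeta)$ divides no power of $4$. Thus the factor $m$ is needed in Theorem~\ref{thm:intro}(1), and coprimality is needed in Theorem~\ref{thm:intro}(3).
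\end{ex}

When $m$ and $n$ have a common factor, our method restricts the primes dividing $\Tr(\sigma)$ but does not bound their multiplicities. We do not know the answer to the following question.

\begin{ques}\label{q:open}
If $\sigma\in\Aut(H)$ has order $m$ and nonzero trace, does $\Tr(\sigma)$ divide $n$ in $\mathcal O[1/m]$?
\end{ques}

\end{document}
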